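\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\eps}{\varepsilon}

\title{Yang-Mills Holonomy on Compact Surfaces\\ by Random Punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of L\'evy's theorem on the existence, uniqueness and
continuity of the Yang-Mills random holonomy on a compact surface. The surface
may have a boundary, and the holonomy may be prescribed along finitely many
disjoint simple loops.

We remove $N$ independent random points from the surface, take a uniform flat
connection on what remains, and weight it by a heat kernel at each puncture.
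This assigns a holonomy to all rectifiable paths at once. As $N$ grows, the
law of large numbers produces the discrete Yang-Mills measure on every graph.
Continuity follows from an elementary inequality for small loops which is
uniform in $N$.
\end{abstract}

\section*{Introduction}

The subject of this paper is the construction of the two-dimensional
Yang-Mills measure as a random holonomy, that is, as a family of random
elements $H_c$ of a compact Lie group $G$ indexed by the paths $c$ of a surface
$M$. Along the edges of a graph, the law of this family is given by an explicit
formula which goes back to Migdal \cite{Migdal} and Witten \cite{Witten}.
L\'evy proved that the laws attached to all graphs are the marginals of a
unique process which is continuous with respect to the path
\cite[Theorem~2.9.1]{Levy01}. We give a new proof of this result, stated below
as Theorem~\ref{main}. It also covers the extension to rectifiable paths
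obtained in \cite{Levy10}.

\paragraph{Statement of the problem.}
Two smooth paths may cross infinitely often. Two graphs therefore need not have
a common refinement, and the discrete measures do not form a projective system.
One has to find another way of putting them on the same probability space.

\paragraph{Earlier constructions.}
Gross, King and Sengupta \cite{GKS}, Driver \cite{Driver} and Sengupta
\cite{Sengupta} start from a white noise and a choice of gauge. More recently,
the measure has been realized as a random distributional connection
\cite{Chevyrev,DangNohra,Morse}. These constructions provide analytic
information that we do not seek, and they define the holonomy along classes of
curves which depend on the gauge.

The proofs known to us of the theorem for all paths are those of \cite{Levy01}
and \cite{Levy10}, on which recent work such as \cite{LemoineNohra} relies.
They follow the same plan. One proves that the discrete measure is invariant
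by subdivision. One chooses a metric for which the boundary and the conditioned
loops are geodesic, and takes a projective limit over piecewise geodesic
graphs. One extends the holonomy to other paths by Cauchy sequences. Finally,
to identify the law on an arbitrary graph, one approximates this graph by
piecewise geodesic graphs with the same combinatorics and almost the same
faces. The extension step is isolated in \cite[Theorem~3.3.1]{Levy10}, and it
is revisited on the plane in \cite{CDG} and on the sphere in
\cite{DahlqvistNorris}.

\paragraph{Discretizing the area.}
We leave the paths as they are and discretize the area measure instead. If the
area is carried by a finite set $X$, a Yang-Mills connection should be flat
outside $X$. Such a connection is essentially a representation of the free
group $\pi_1(M\setminus X)$. It has a holonomy along every path which avoids
$X$, however badly these paths meet each other. For a natural law on flat
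connections, the holonomy along \emph{any} graph follows exactly the discrete
formula, with areas obtained by counting points of $X$. It remains to take for
$X$ a large random sample and to use compactness.

Thus we need no adapted metric, no projective system of graphs, no extension
theorem and no approximation of a graph by isomorphic graphs. Surfaces with
boundary require no separate construction. The one estimate that we need bounds
the holonomy along a small loop by the geometric mean of the total variations
of its two coordinates. Geometrically, it only uses the fact that a polygon
lies in its bounding rectangle.

\paragraph{Origin of the ideas.}
Randomly punctured surfaces have appeared in this subject before. For finite
groups, L\'evy realizes holonomy fields as monodromies of random ramified
coverings \cite{Levy10}. Closest to us, Sauzedde \cite{Sauzedde} defines random
flat connections on the plane minus a Poisson process, and points out that in
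one scaling regime their finite-dimensional marginals converge to those of the
Yang-Mills field. Changes of basis in free groups of loops play a central role
there and in Gabriel's work \cite{Gabriel}. Our contribution is a model of this
kind on compact surfaces, with constraints, and its use to prove the whole
theorem.

The convolution (\ref{conv}) is the one behind Migdal's invariance by
subdivision. From \cite{Levy01} we take the ideas of absorbing each constraint
in a distant edge, of erasing loops, and of cutting two nearby paths at the
same times. The comparison of a path with its chords, with exponents $3/4$ and
$1/4$, comes from \cite[Section~3.3]{Levy10}; see also \cite{CDG}. We obtain it
in a few lines from Proposition~\ref{loop}.

No result of these papers is assumed. Besides the basic properties of the heat
kernel, we use classical topology of surfaces \cite{Massey,MT}, Sard's theorem
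and transversality, Nielsen's theorem on free groups, the law of large numbers
and Kolmogorov's extension theorem.

\section{Discrete Yang-Mills measure}

This section fixes the setting and recalls the formula that the random holonomy
must satisfy on graphs.

\subsection{Notations}

Let $M$ be a compact connected smooth surface, with or without boundary, and
$\sigma$ a measure on $M$ with smooth positive density. Orientability will not
be used. Let $G$ be a compact connected Lie group with a biinvariant Riemannian
distance $d$ and Haar probability measure $dg$. We write $|g|=d(1,g)$. This
function is subadditive and invariant by conjugation and inversion.

The heat kernel $p_t(g)$ of $\frac12\Delta$ is positive and continuous on
$(0,\infty)\times G$, and invariant by conjugation and inversion. The
probability measures $p_t\,dg$ form a convolution semigroup and tend to
$\delta_1$ as $t\to0$. Choose a smooth function $\phi\geq|\cdot|^2$ with
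$\phi(1)=0$. Then $\int\phi\,p_t\,dg=\frac12\int_0^t\!\int\Delta\phi\;p_s\,dg\,ds
\leq Ct$, so that
\begin{equation}\label{moment}
\int_G|g|\,p_t(g)\,dg\leq C\sqrt t .
\end{equation}
Here and below, $C$ is a constant which may change from line to line. It never
depends on the paths or on the punctures under consideration.

A \emph{path} is a continuous map $[0,1]\to M$ of finite length, taken up to
increasing reparametrization. Its image is $\sigma$-negligible. We denote by
$RM$ the set of paths, and by $PM\subset RM$ the set of finite concatenations
of smooth embedded arcs, which is the class used in \cite{Levy01}. Given a
Riemannian metric on $M$, with distance $d_M$ and length $\ell$, set
$$d_1(c,c')=\inf\sup_{s\in[0,1]}d_M(c(s),c'(s))+|\ell(c)-\ell(c')|,$$
where the infimum is over parametrizations. Recall that $\ell$ is lower
semicontinuous for uniform convergence. For $G$-valued random variables, set
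$d_P(H,H')=E\,d(H,H')$.

We fix $q\geq0$ disjoint simple loops $L_1,\ldots,L_q\in PM$, each of which is
a component of $\partial M$ or lies in the interior of $M$. We also fix
$x=(x_1,\ldots,x_q)\in G^q$.

\subsection{Graphs}

\begin{definition}
A graph $\Gamma$ is a finite set of injective paths, called edges, which meet
only at their end points. Their union $\supp(\Gamma)$ must be connected and
contain $\partial M$, and the components of its complement, called faces, must
be open disks. We denote by $\Gamma^*$ the set of concatenations of edges and
reversed edges. The graph is admissible if $L_1,\ldots,L_q\in\Gamma^*$.
\end{definition}

A graph is a cell decomposition of $M$: each face $F$ is a disk attached along
a loop $\partial F\in\Gamma^*$, defined up to origin and orientation. The
\emph{star} of a point of $M$ is the union of the closed faces which contain
it. It is a neighbourhood of this point.

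\begin{lemma}\label{graphs}
1. Let $\Gamma$ be a graph with edges in $PM$. Let $c\in PM$ be an injective
path or a simple loop which meets $\supp(\Gamma)$ in a finite non-empty set.
Then $\supp(\Gamma)\cup c$ is the support of a graph $\Gamma'$ with edges in
$PM$ such that $\Gamma^*\cup\{c\}\subset\Gamma'^*$.

2. There is an admissible graph $\Gamma_0$ with edges in $PM$, no star of which
is equal to $M$ or contains one of the $L_i$.
\end{lemma}

\begin{proof}
1. Take as new vertices the intersection points, the end points of $c$ and one
more point of $c$. Add the pieces of $c$ one at a time, in such an order that
each is attached by at least one end. By the Jordan-Schoenflies theorem, each
piece either slits a face, which remains a disk, or divides it into two disks.

2. Take a smooth triangulation whose mesh is less than a third of the diameters
of $M$ and of each $L_i$. After a small isotopy, its edges are transverse to
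the smooth arcs which make up the interior loops $L_i$. Each of these loops
then meets the edges in a finite non-empty set, and we add it by the first
assertion. Finally, make the origins of the other $L_i$ into vertices. The
diameter of a star is at most twice the mesh.
\end{proof}

The graph $\Gamma_0$ is fixed from now on.

\subsection{The conditional measure}

Let $\Gamma$ be admissible. An element $g$ of $G^\Gamma$ defines a holonomy
$h_c$ for every $c\in\Gamma^*$ by the rules $h_e=g_e$ for an edge $e$, and
\begin{equation}\label{mult}
h_{cc'}=h_{c'}h_c,\qquad h_{c^{-1}}=h_c^{-1}.
\end{equation}
For $y\in G^q$, define a probability measure $\nu_y$ on $G^\Gamma$ as follows.
Select one edge in each $L_i$, give independent uniform values to all other
edges, and solve the equations $h_{L_i}=y_i$ for the selected ones. The measure
$\nu_y$ depends continuously on $y$, and $\int\nu_y\,dy$ is the Haar measure
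$dg$ of $G^\Gamma$. In other words, the $h_{L_i}$ are independent and uniform
under $dg$, and $\nu_y$ is the continuous version of the conditional law given
their values. The \emph{discrete Yang-Mills measure} is the probability measure
\begin{equation}\label{discrete}
P^\Gamma(x)=\frac1{Z^\Gamma(x)}\prod_F p_{\sigma(F)}(h_{\partial F})\;\nu_x,
\end{equation}
where the product is over the faces of $\Gamma$ and $Z^\Gamma(x)$ is the
normalization constant.

\section{Flat connections on a punctured surface}

In this section, $X$ is a set of $N\geq1$ points of $M\setminus\supp(\Gamma_0)$,
called punctures, and $Y=M\setminus X$. We set
$$t=\sigma(M)/N,\qquad \sigma_X(A)=t\,\mathrm{Card}(X\cap A).$$
We define a random flat connection on $Y$, compute its law on graphs, and
estimate it along the boundary of a small disk. Only homotopy classes matter
here, so that all continuous paths in $Y$ are allowed.

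\subsection{The uniform flat connection}

\begin{definition}
A flat connection is a map $c\mapsto h_c$ from the paths of $Y$ to $G$ which
satisfies (\ref{mult}) and is invariant by homotopy with fixed end points. A
finite family $B$ of paths of $Y$, with set of end points $\mathcal V$, is a
basis if every path of $Y$ between points of $\mathcal V$ is homotopic to
exactly one reduced word in the elements of $B$ and their inverses.
\end{definition}

Equivalently, the abstract graph with vertices $\mathcal V$ and edges $B$ is
connected, and its natural map to $Y$ induces an isomorphism of fundamental
groups.

Since $X$ is not empty, $\pi_1(Y)$ is free of finite rank. Nielsen's theorem
\cite[Chapter~I]{LS} states that any two free generating families of such a
group are related by a finite sequence of permutations, inversions of one
generator, and multiplications of one generator by another.

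\begin{proposition}\label{uniform}
There is a random flat connection $h$, unique in law, such that for every basis
$B$ the variables $(h_b)_{b\in B}$ are independent and uniform on $G$.
\end{proposition}

\begin{proof}
Choose $o\in Y$, free generators $\beta_1,\ldots,\beta_r$ of $\pi_1(Y,o)$, and
a path $\tau_v$ from $o$ to each point $v\neq o$ of $Y$. Give independent
uniform holonomies to all these paths. This determines a flat connection $h$.

Let $B$ be a basis. Adding one path if necessary, we assume that
$o\in\mathcal V$. Consider the moves which reverse one element of $B$, or
concatenate it on either side with another element. They transform bases into
bases, and they act on the holonomies by bijections of $G^B$ which preserve the
Haar measure. Using a spanning tree, we can turn $B$ by such moves into a family
made of one path from $o$ to each $v\in\mathcal V\setminus\{o\}$ and of loops
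which freely generate $\pi_1(Y,o)$. By Nielsen's theorem, further moves turn
these loops into $\beta_1,\ldots,\beta_r$. The path from $o$ to $v$ differs
from $\tau_v$ by a word in the $\beta_k$, so it can then be turned into
$\tau_v$. For this last basis, the claim holds by construction.

Uniqueness holds because any finite family of paths can be written as words in
one basis.
\end{proof}

For $z\in X$, let $\gamma_z$ be a small circle around $z$ and set
$w_z=p_t(h_{\gamma_z})$. This number does not change if $\gamma_z$ is reversed
or replaced by a freely homotopic loop. Until the end of this section, $E$
denotes the expectation for the connection of Proposition~\ref{uniform}.

\begin{definition}
The probability measure $\mu_X$ on flat connections is given by
$$\mu_X(f)=\frac{E[fW]}{E[W]},\qquad
W=\prod_{z\in X}w_z\;\prod_{i=1}^q p_t(h_{L_i}x_i^{-1}).$$
\end{definition}

\subsection{Holonomy along the edges of a graph}

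Consider an open disk $F\subset M$, attached along a loop $\partial F$ of $Y$
and containing $n\geq1$ punctures. The fundamental group of a closed disk with
$n$ punctures is freely generated by $n$ lassos, one around each puncture,
whose product is the boundary. We obtain in this way loops
$\lambda_1,\ldots,\lambda_n$ in $\overline F\setminus X$, freely homotopic to
the $\gamma_z$, $z\in X\cap F$, such that $\lambda_1\cdots\lambda_n$ is
homotopic to $\partial F$. We call $\lambda_1,\ldots,\lambda_{n-1}$ the
\emph{free lassos} of $F$. By van Kampen's theorem, attaching $F\setminus X$ to
a connected complex along $\partial F$ adds the free lassos to its fundamental
group, with no relation.

If we fix $h_{\partial F}$ and integrate $\prod_{z\in X\cap F}w_z$ over the
holonomies of the free lassos, we find
\begin{equation}\label{conv}
\int_{G^{n-1}}p_t(g_1)\cdots p_t(g_{n-1})\,
p_t\big(h_{\partial F}(g_{n-1}\cdots g_1)^{-1}\big)\,dg_1\cdots dg_{n-1}
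=p_{\sigma_X(F)}(h_{\partial F}).
\end{equation}

\begin{proposition}\label{graphlaw}
Let $\Gamma$ be an admissible graph which avoids $X$ and has a puncture in each
face. The law of $(h_e)_{e\in\Gamma}$ under $\mu_X$ is
$$\frac1{E[W]}\prod_F p_{\sigma_X(F)}(h_{\partial F})\;
\prod_{i=1}^q p_t(h_{L_i}x_i^{-1})\;dg .$$
\end{proposition}

\begin{proof}
The space $Y$ is obtained by attaching the punctured faces to $\supp(\Gamma)$.
Hence the edges and the free lassos of all faces form a basis. Apply
Proposition~\ref{uniform} to this basis and (\ref{conv}) to each face.
\end{proof}

\subsection{Holonomy around a small disk}

We say that $X$ is \emph{balanced} if $\sigma_X(F)\geq\sigma(F)/2$ for every
face $F$ of $\Gamma_0$.

\begin{proposition}\label{disk}
Suppose that $X$ is balanced. Let $D$ be a closed disk in the interior of $M$,
contained in a star $S$ of $\Gamma_0$, whose boundary is piecewise smooth and
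avoids $X$. Then
$$\mu_X(|h_{\partial D}|)\leq C\sqrt{\sigma_X(D)}.$$
\end{proposition}

\begin{proof}
If $D$ contains no puncture, then $h_{\partial D}=1$. We assume that it
contains one. Since $X$ is balanced, all the functions $p_{\sigma_X(F)}$, for
$F$ a face of $\Gamma_0$, lie between two positive constants. In particular,
Proposition~\ref{graphlaw} gives $E[W]\geq1/C$.

Let us first remove the constraints. We use the basis formed by the edges and
the free lassos of $\Gamma_0$. The variable
$$\Phi=|h_{\partial D}|\prod_{z\in X\cap S}w_z$$
depends only on the edges contained in $S$ and the free lassos of the faces
contained in $S$, because every loop of $S\setminus X$ is freely homotopic to a
word in these. In $E[|h_{\partial D}|W]$, integrate first over the free lassos
of the other faces. By (\ref{conv}), the weights $w_z$ with $z\notin S$ produce
a factor smaller than $C$, which we replace by $C$. Now each $L_i$ has an edge
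which is not contained in $S$. The only remaining factor which depends on this
edge is $p_t(h_{L_i}x_i^{-1})$, and its integral over this edge is $1$.
Therefore
$$\mu_X(|h_{\partial D}|)\leq C\,E[\Phi].$$

We compute $E[\Phi]$ in another basis. Since $S\neq M$, there is a puncture
$z_0\notin S$. The surface $Y$ minus the interior of $D$ has a fundamental
group with the following standard presentation. There are generators for the
handles or cross-caps, and one generator around each boundary component and
each puncture. There is a single relation, in which the generator around $z_0$
occurs exactly once. Omitting this generator leaves a free generating family,
which we may base on $\partial D$ in such a way that it contains $\partial D$.
Adding the free lassos of $D$, we get a basis of $Y$. In this basis, each $w_z$
with $z\in X\cap S\setminus D$ integrates to $1$, and (\ref{conv}) applies to
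$D$. Hence
$$E[\Phi]=\int_G|g|\,p_{\sigma_X(D)}(g)\,dg,$$
and (\ref{moment}) concludes the proof.
\end{proof}

\section{Continuous Yang-Mills measure}

We now choose the punctures at random and let their number tend to infinity.
This gives at once a process with the right law on every graph. We then prove
that it is continuous, and collect the results in the main theorem.

\subsection{Construction of the random holonomy}

Let $\xi_1,\xi_2,\ldots$ be independent points of $M$ with law
$\sigma/\sigma(M)$, and set $X_N=\{\xi_1,\ldots,\xi_N\}$. Almost surely, these
points are distinct and avoid any given path. For every Borel set $A$, the
variable $\sigma_{X_N}(A)$ has mean $\sigma(A)$ and converges almost surely to
$\sigma(A)$. In particular, the probability that $X_N$ is balanced tends to
$1$. We consider only those $N$ for which it exceeds $1/2$, and we denote by
$\mathbf E_N$ the expectation conditional on this event.

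Given $c_1,\ldots,c_k\in RM$, define the law of $(H^N_{c_1},\ldots,H^N_{c_k})$
by
\begin{equation}\label{average}
E f(H^N_{c_1},\ldots,H^N_{c_k})
=\mathbf E_N\big[\mu_{X_N}\big(f(h_{c_1},\ldots,h_{c_k})\big)\big].
\end{equation}
The integrand is measurable. Indeed, it is locally constant on the open set of
configurations of distinct points which avoid $\supp(\Gamma_0)$ and the $c_j$,
because a small displacement of such a configuration is realized by a
homeomorphism of $M$ fixing $\supp(\Gamma_0)$ and the $c_j$ pointwise.

Fix a non-principal ultrafilter on the integers. The space of probability
measures on $G^k$ is compact, so each law (\ref{average}) has a weak limit
along this ultrafilter. These limits are consistent. By Kolmogorov's theorem,
they are the finite-dimensional marginals of a process $(H_c)_{c\in RM}$.

\begin{proposition}\label{law}
For all paths $c,c'$ with $c(1)=c'(0)$, we have $H_{cc'}=H_{c'}H_c$ and
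$H_{c^{-1}}=H_c^{-1}$ almost surely. For every admissible graph $\Gamma$, the
law of $(H_e)_{e\in\Gamma}$ is $P^\Gamma(x)$.
\end{proposition}

\begin{proof}
The two relations hold for $H^N$ and define closed sets, so they pass to the
limit. Almost surely, Proposition~\ref{graphlaw} applies to $\Gamma$ and $X_N$
for large $N$. By the law of large numbers, $p_{\sigma_{X_N}(F)}$ converges
uniformly to $p_{\sigma(F)}$ for each face $F$. Moreover, as $t=\sigma(M)/N$
tends to $0$,
$$\prod_i p_t(h_{L_i}x_i^{-1})\,dg
=\int_{G^q}\nu_y\prod_i p_t(y_ix_i^{-1})\,dy\;\longrightarrow\;\nu_x$$
weakly. Thus the law of $(h_e)_{e\in\Gamma}$ under $\mu_{X_N}$ converges almost
surely to (\ref{discrete}). We conclude by dominated convergence, since the
probability of the conditioning event tends to $1$.
\end{proof}

\subsection{Holonomy along small loops}

Cover $M$ by finitely many open sets $U$, which we call \emph{charts}. We
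require that each be contained in a star of $\Gamma_0$, and be identified with
a disk or a half-disk of $\R^2$ by coordinates defined on a neighbourhood of
its closure. Both $U$ and $U\setminus\partial M$ are then convex. Segments and
polygons are understood in these coordinates.

Choose any Riemannian metric on $M$. The process $H$ does not depend on this
choice. The value of the metric at a point $a\in U$ is a Euclidean norm
$\|\cdot\|_a$ on $\R^2$. These norms are uniformly equivalent, and they depend
on $a$ in a Lipschitz way. For a linear form $u$ on $\R^2$ and a path $c$ in
$U$, let $V_u(c)$ be the total variation of $u\circ c$.

\begin{proposition}\label{loop}
Let $l$ be a loop in a chart $U$. Let $(u,v)$ be linear coordinates which are
orthonormal for one of the norms $\|\cdot\|_a$, $a\in U$. Then
$$E|H_l|\leq C\sqrt{V_u(l)\,V_v(l)}.$$
\end{proposition}

\begin{proof}
It suffices to prove this for $H^N$, with a constant independent of $N$.

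Suppose first that $l$ is a simple polygon in $U\setminus\partial M$. It bounds
a disk $D\subset U\setminus\partial M$, which lies in a rectangle of sides
$V_u(l)$ and $V_v(l)$. By Proposition~\ref{disk} and Jensen's inequality,
$$E|H^N_l|\leq C\sqrt{\mathbf E_N[\sigma_{X_N}(D)]}\leq C\sqrt{2\sigma(D)}
\leq C\sqrt{V_u(l)V_v(l)}.$$
The last constant will not change in the rest of the proof.

Suppose next that $l$ is a polygon in $U\setminus\partial M$ for which only
finitely many pairs $s<s'$ in $[0,1)$ satisfy $l(s)=l(s')$. We argue by
induction on the number of these pairs. One of them gives a decomposition
$l=c\,l'c'$, where $l'$ and $l''=cc'$ are closed polygons with fewer pairs.
Since $|\cdot|$ is subadditive and invariant by conjugation,
$|H^N_l|\leq|H^N_{l'}|+|H^N_{l''}|$. The induction step follows from the
Cauchy-Schwarz inequality
$$\sqrt{V_u(l')V_v(l')}+\sqrt{V_u(l'')V_v(l'')}\leq\sqrt{V_u(l)V_v(l)}.$$

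Finally, let $l$ be any loop in $U$. Replacing $l$ by an inscribed polygon
increases neither $V_u$ nor $V_v$. Moving the vertices slightly, so that none
is on $\partial M$ and no three are on a line, we get polygons $l_k$ of the
preceding kind. We can choose them to converge uniformly to $l$, with
$V_u(l_k)\leq V_u(l)+1/k$ and $V_v(l_k)\leq V_v(l)+1/k$. Almost surely, $X_N$
is at a positive distance from $l$. For large $k$, the loop $l_k$ is then
freely homotopic to $l$ in $M\setminus X_N$, so that $|h_{l_k}|=|h_l|$ for
every flat connection. By dominated convergence in (\ref{average}),
$E|H^N_{l_k}|$ tends to $E|H^N_l|$.
\end{proof}

\subsection{Continuity with respect to the path}

\begin{proposition}\label{continuity}
If $c_n\to c$ for $d_1$ with fixed end points, then $d_P(H_{c_n},H_c)\to0$.
\end{proposition}

We first compare a path $c$ from $a$ to $b$ in a chart with its chord
$\bar c=[a,b]$. Let $\ell_a$ denote length for the constant norm $\|\cdot\|_a$.
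We have $\ell_a(\bar c)\leq\ell_a(c)\leq C\ell(c)$. Both paths therefore stay
within distance $C\ell(c)$ of $a$, and on each of them $\ell$ and $\ell_a$
differ by at most $C\ell(c)^2$. Hence
\begin{equation}\label{frozen}
0\leq\ell_a(c)-\ell_a(\bar c)\leq\ell(c)-\ell(\bar c)+C\ell(c)^2 .
\end{equation}

\begin{lemma}\label{chord}
With these notations,
$d_P(H_c,H_{\bar c})\leq
C\,\ell(c)^{3/4}\big(\ell(c)-d_M(a,b)+\ell(c)^2\big)^{1/4}$.
\end{lemma}

\begin{proof}
Choose coordinates $(u,v)$, orthonormal for $\|\cdot\|_a$, such that $v$ is
constant on $\bar c$. Set $l=c\,\bar c^{\,-1}$, so that
$d_P(H_c,H_{\bar c})=E|H_l|$ and $V_u(l)\leq2\ell_a(c)$. We have
$V_u(c)\geq\ell_a(\bar c)$, and $V_u(c)^2+V_v(c)^2\leq\ell_a(c)^2$ by
Minkowski's inequality. Thus
$$V_v(l)^2=V_v(c)^2\leq\ell_a(c)^2-\ell_a(\bar c)^2
\leq2\ell_a(c)\big(\ell_a(c)-\ell_a(\bar c)\big).$$
Now apply Proposition~\ref{loop}, together with (\ref{frozen}) and
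$\ell(\bar c)\geq d_M(a,b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{continuity}]
Parametrize the paths so that $c_n\to c$ uniformly, and let $\eps>0$. Cut $c$
at times $0=s_0<\cdots<s_k=1$ into pieces $c^1,\ldots,c^k$, each contained in a
chart. Let $\ell_j$ be the length of $c^j$ and $\delta_j$ the distance between
its end points. We take the subdivision so fine that $\ell_j\leq\eps$ for all
$j$ and $\sum_j(\ell_j-\delta_j)\leq\eps$.

Cut $c_n$ at the same times into pieces $c_n^j$. We have
$\liminf_n\ell(c_n^j)\geq\ell_j$ for each $j$, and
$\sum_j\ell(c^j_n)\to\sum_j\ell_j$. Hence $\ell(c_n^j)\to\ell_j$ for each $j$.
Let $r_n^j$ be a shortest path from $c(s_j)$ to $c_n(s_j)$. It is constant for
$j=0$ and $j=k$. The path $\tilde c_n^j=r_n^{j-1}c_n^j(r_n^j)^{-1}$ has the
same end points as $c^j$, and its length tends to $\ell_j$. For large $n$ it
lies in the same chart as $c^j$, where the two paths have the same chord.

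By multiplicativity, $H_{c_n}=H_{\tilde c_n^k}\cdots H_{\tilde c_n^1}$ and
$H_c=H_{c^k}\cdots H_{c^1}$. Since $d$ is biinvariant,
$d_P(H_{c_n},H_c)\leq\sum_jd_P(H_{\tilde c_n^j},H_{c^j})$. We apply
Lemma~\ref{chord} to $\tilde c_n^j$ and to $c^j$, and then H\"older's
inequality:
$$\limsup_{n\to\infty}d_P(H_{c_n},H_c)
\leq C\sum_j\ell_j^{3/4}(\ell_j-\delta_j+\ell_j^2)^{1/4}
\leq C\,\ell(c)^{3/4}\big(\eps+\eps\ell(c)\big)^{1/4}.$$
Since $\eps$ is arbitrary, the result follows.
\end{proof}

\subsection{Existence, uniqueness and main properties}

\begin{theorem}\label{main}
There is a family $(H_c)_{c\in RM}$ of $G$-valued random variables with the
following properties.
\begin{enumerate}
\item For every graph $\Gamma$ such that $L_1,\ldots,L_q\in\Gamma^*$, the
family $(H_c)_{c\in\Gamma^*}$ has the law of $(h_c)_{c\in\Gamma^*}$ under
$P^\Gamma(x)$. In particular, $(H_e)_{e\in\Gamma}$ has law $P^\Gamma(x)$.
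\item For any Riemannian metric on $M$, if $c_n\to c$ for $d_1$ with fixed end
points, then $H_{c_n}\to H_c$ for $d_P$.
\end{enumerate}
These two properties determine its law. Their restrictions to paths and graphs
in $PM$, for a single metric, determine the law of $(H_c)_{c\in PM}$. Moreover:
\begin{enumerate}
\setcounter{enumi}{2}
\item If $c(1)=c'(0)$, then $H_{cc'}=H_{c'}H_c$ almost surely.
\item Let $\varphi$ be a diffeomorphism of $M$ which preserves $\sigma$, and
let $H'$ be the family associated with the loops
$\varphi(L_1),\ldots,\varphi(L_q)$ and with $x$. Then $(H'_{\varphi(c)})_c$
has the law of $(H_c)_c$. In particular, $(H_{\varphi(c)})_c$ and $(H_c)_c$
have the same law if $q=0$, or if $\varphi(L_i)=L_i$ for all $i$.
\end{enumerate}
\end{theorem}

The restriction of this statement to $PM$ is Theorem~2.9.1 of \cite{Levy01}. We
have made explicit two conventions which are implicit there. Property~1
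concerns all the paths of a graph and not only its edges, as uniqueness
requires. In property~4, the diffeomorphism also transports the constraints.

For uniqueness we need a general position lemma. It says nothing about the
faces or the combinatorics of the graph that it produces.

\begin{lemma}\label{dense}
Given $c_1,\ldots,c_k\in RM$ and $\eps>0$, there are an admissible graph
$\Gamma$ with edges in $PM$ and paths $c'_1,\ldots,c'_k\in\Gamma^*$ such that
$c'_j$ has the same end points as $c_j$ and $d_1(c_j,c'_j)<\eps$.
\end{lemma}

\begin{proof}
Cut a path $c$ into pieces of length at most $\eta$, each in a chart, and
replace them by their chords. By (\ref{frozen}), the new path has length at
most $(1+C\eta)\ell(c)$. As $\eta\to0$, it converges to $c$ uniformly, hence
for $d_1$ by lower semicontinuity. So we may assume that each $c_j$ is a
concatenation of segments in charts.

We start from $\Gamma_0$ and enlarge it step by step with Lemma~\ref{graphs}.
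To treat $c_j$, first make its origin a vertex, joining it to the current graph
by an arc if necessary. Then consider its segments $[a,b]$ in order, so that
$a$ is already a vertex. The current graph is a finite union of smooth arcs,
and almost every line through $a$ is transverse to all of them in the chart. To
see this, discard their tangents at $a$, and apply Sard's theorem to the map
which sends a point $m\neq a$ of an arc to the line $(am)$. The same holds for
$b$. Hence, for almost every $m$ in the chart, $[a,m]$ and $[m,b]$ meet the
graph in finite sets. Choose such a point $m$ as close as needed to the
midpoint of $[a,b]$, and replace $[a,b]$ by $[a,m][m,b]$. If $a\neq b$, take
$m$ off the line $(ab)$ and add this injective path to the graph. If $a=b$,
take $m\neq a$ and add $[a,m]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Properties 1 and 3 follow from Proposition~\ref{law}, and property~2 is
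Proposition~\ref{continuity}.

Consider any family which satisfies 1 and 2, on $RM$ or on $PM$, and paths
$c_1,\ldots,c_k$ in its index set. By Lemma~\ref{dense} and property~2,
$(H_{c_1},\ldots,H_{c_k})$ is a limit in probability of vectors whose laws are
prescribed by property~1. This proves uniqueness.

Finally, $\varphi$ sends graphs to graphs, and preserves the areas of the faces
and the words which bound them. So $(H'_{\varphi(c)})_c$ satisfies property~1.
It satisfies property~2 for a given metric, because $H'$ does for the image of
this metric by $\varphi$. Property~4 now follows from uniqueness.
\end{proof}

\paragraph{Remark.}
By uniqueness, the law of $H$ depends neither on $\Gamma_0$ nor on the
ultrafilter. The whole sequence $(H^N)$ therefore converges to $H$ in the sense
of finite-dimensional marginals.

\end{document}
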